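\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}   \DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Kl}{Kl}   \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil} \DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Reg}{Reg} \DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol} \DeclareMathOperator{\diag}{diag}
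\DeclareMathOperator{\br}{br}   \DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ch}{ch}   \DeclareMathOperator{\dlog}{dlog}
\newcommand{\QQ}{\mathbf{Q}}    \newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}         \newcommand{\Zp}{\ZZ_p}
\newcommand{\Af}{\mathbf{A}_{\mathrm f}}
\newcommand{\dR}{\mathrm{dR}}   \newcommand{\DR}{\mathrm{DR}}
\newcommand{\dep}{\mathrm{dep}} \newcommand{\low}{\mathrm{low}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\DdR}{\mathbf{D}_{\dR}}
\newcommand{\fa}{\mathfrak{a}}  \newcommand{\fb}{\mathfrak{b}}
\newcommand{\fX}{\mathfrak{X}}  \newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cE}{\mathcal{E}}   \newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}   \newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}   \newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}   \newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}   \newcommand{\cX}{\mathcal{X}}
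\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}    \newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}    \newcommand{\sV}{\mathsf{V}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}   \renewcommand{\ge}{\geqslant}

\title[A short proof of a $p$-adic regulator formula]{A short proof of the
$p$-adic regulator formula for $\GSp(4)\times\GL(2)$ and
$\GSp(4)\times\GL(2)\times\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, unconditional proof of the formula of Loeffler and Zerbes which expresses the Bloch--Kato logarithms of motivic classes for $\GSp_4$, $\GSp_4\times\GL_2$ and $\GSp_4\times\GL_2\times\GL_2$ as $p$-adic coherent periods. It involves no computation in syntomic or finite-polynomial cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
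\tableofcontents

\section{Introduction}

Pushforward from a product of two modular curves produces motivic cohomology classes on the Shimura varieties of $\GSp_4$ \cite{LSZ}, of $\GSp_4\times\GL_2$ \cite{HJS}, and of $\GSp_4\times\GL_2\times\GL_2$ \cite{LZc}. Loeffler and Zerbes showed in \cite[Theorem 4.5.1]{LZa} that the Bloch--Kato logarithms of these classes are cup products in the coherent cohomology of the multiplicative locus of the Siegel threefold, and hence non-critical values of $p$-adic $L$-functions.

Their proof adapts the one given for $\GSp_4$ in \cite{LZb}. It passes through four versions of finite-polynomial cohomology, cohomology with partial compact support on the ordinary locus, explicit syntomic Eisenstein classes, and Besser's cup-product formula. It also assumes a vanishing conjecture for Hecke eigenspaces in rigid cohomology. The final version of \cite{LZb} dispenses with this conjecture, in part by an argument of Boxer and Pilloni, but keeps the rest of the machinery; its regulator formula is stated for $r_1-r_2\ge3$.

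In this paper we prove the theorem of \cite{LZa}, for all the primes and weights allowed there, without any of these tools. There are three steps.
\begin{enumerate}
\item Before doing any geometry, we replace the two $\GL_2$ eigenforms by their $p$-depletions. One Hecke relation in a Jacquet module shows that this multiplies the regulator by exactly the Euler factor in the theorem (\S\ref{sec:local}).
\item We show that the de Rham class against which the logarithm is paired extends to a functional on the cohomology of the multiplicative locus (\S\ref{sec:dR}). The reason is that this locus has cuspidal coherent cohomological dimension $1$, which makes Frobenius highly divisible on its $H^3$.
\item The depleted forms are exact on the multiplicative locus. So the logarithm is given by the pushforward of a primitive, and this is the coherent period (\S\ref{sec:eval}).
\end{enumerate}
Apart from standard facts about Siegel threefolds, we use the classicity theorems of higher Hida theory, on which the definition of the period already rests (Theorem \ref{thm:hida}), and the functoriality of the Hyodo--Kato Frobenius (Theorem \ref{thm:HK}). From \cite{LZa,LZb} we take only the definitions.

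\subsubsection*{Earlier work}
Computing the logarithm by comparing the Hodge and Frobenius splittings of an extension is classical; see \cite{Nek,BDP}. Huang, Kazi and Marannino \cite{HKM}, following Sangiovanni Vincentelli and Skinner, recently used it to reprove the regulator formula for $\GL_2^3$ without finite-polynomial cohomology. Step (3) is in the same spirit. The Euler factors relevant to step (1) were obtained from zeta integrals in \cite{Loe}, and Jacquet modules are used for a similar purpose in \cite[\S7]{LR}. The vanishing of the cross terms in step (1) is a local counterpart of an identity of correspondences in \cite[\S7]{LZa}. The divisibility argument in step (2) is the method of Mazur and Berthelot--Ogus \cite[\S8]{BO}.

\section{Preliminaries}

\subsection{Conventions}

Let $G=\GSp_4$, acting on a space with basis $e_1,\dots,e_4$ such that $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$. Let $H=\GL_2\times_{\GL_1}\GL_2$ be the subgroup preserving the span of $e_1,e_4$ and the span of $e_2,e_3$. Let $P=MN$ be the stabiliser of the line through $e_1$, and $\Kl(p^n)\subset G(\Zp)$ the preimage of $P(\ZZ/p^n)$. Define
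\[ \gamma_p:(e_1,e_2,e_3,e_4)\mapsto(e_1+e_2,\ e_2,\ e_3-e_4,\ e_4),\qquad
K_{H,\Delta}(p^n)=H(\Zp)\cap\gamma_p\Kl(p^n)\gamma_p^{-1}. \]
For $n\ge1$, the lower-triangular elements of $K_{H,\Delta}(p^n)$ already act transitively on the lines congruent to $e_1+e_2$ modulo $p^n$. Hence
\begin{equation}\label{eq:orbit}
\gamma_p\Kl(p^n)=K_{H,\Delta}(p^n)\,\gamma_p\,P(\Zp),\qquad
[K_{H,\Delta}(p):K_{H,\Delta}(p^2)]=[\Kl(p):\Kl(p^2)]=p^3.
\end{equation}

\subsection{Branching laws}

Fix integers $r_1\ge r_2\ge1$ and $t_1,t_2$ with $t_1+t_2\equiv r_1+r_2\bmod 2$ and
$|t_1-t_2|\le r_1-r_2\le t_1+t_2\le r_1+r_2$. Put
\[ q=\tfrac12(r_1+r_2-t_1-t_2),\qquad s=r_2-q,\qquad h=2+q+t_1+t_2=r_1+2+s, \]
so that $0\le s\le\min(t_1,t_2)$. Let $V$ be the Cartan product of $r_1-r_2$ copies of the standard representation of $G$ and $r_2$ copies of the $5$-dimensional summand of its exterior square. As in \cite[\S4.3]{LSZ}, the branching map $\br:(\Sym^{t_1}\boxtimes\Sym^{t_2})\otimes\det^q\to V|_H$ is
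\begin{equation}\label{eq:br}
x^{t_1}\otimes y^{t_2}\longmapsto x^{t_1-s}\cdot y^{t_2-s}\cdot(x\wedge y)^s\cdot(e_1\wedge e_4-e_2\wedge e_3)^q .
\end{equation}
We write $\cV$ for the coefficient sheaf attached to $V$, the standard representation corresponding to $H^1$ of the universal abelian surface. We fix an identification $\cV^\vee=\cV(r_1+r_2)$.

\section{Automorphic representations and Galois cohomology}

\subsection{The setting}

Rational cohomology has coefficients in a large finite extension $L$ of $\Qp$. Let $\Pi$ be a globally generic cuspidal representation of $G$, neither CAP nor endoscopic, of weight $(r_1+3,r_2+3)$ and character $\chi_\Pi$. Put $\Pi'=\Pi\otimes\|\cdot\|^{-(r_1+r_2)/2}$, and identify $\Pi'_{\mathrm f}$ with its Whittaker model. We suppose that $\Pi$ is unramified and Klingen-ordinary at $p$. Its Hecke parameters $\alpha,\beta,\gamma,\delta$ have complex absolute value $p^{(r_1+r_2+3)/2}$, and
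\[ \alpha\delta=\beta\gamma=p^{r_1+r_2+3}\chi_\Pi(p),\qquad v_p(\alpha),v_p(\beta)\ge0,\qquad v_p(\alpha\beta)=r_2+1. \]
The Galois representation $V_p(\Pi)$ is crystalline at $p$ with these Frobenius eigenvalues, and its Hodge filtration jumps at $0$, $r_2+1$, $r_1+2$, $r_1+r_2+3$. Let $\nu$ be a basis of the line in $\Fil^{1}\DdR(V_p(\Pi))$ killed by $(\varphi-\alpha)(\varphi-\beta)$.

For $i=1,2$, let $\Sigma_i$ be of one of the following two types, with a character $\chi_i$ of parity $t_i$ and conductor prime to $p$.
\begin{itemize}
\item \emph{Cuspidal.} Here $\Sigma_i$ is generated by a newform of weight $t_i+2$, character $\chi_i$ and level prime to $p$, with Galois representation $V_p(\Sigma_i)$ and Hecke parameters $\fa_i,\fb_i$ in either order. Let $\mathscr S_i$ be the Whittaker model of $\Sigma_{i,\mathrm f}\otimes\|\cdot\|^{-t_i/2}$.
\item \emph{Eisenstein.} Here $V_p(\Sigma_i)=L(-1-t_i)$, $\fa_i=p^{t_i+1}$ and $\fb_i=\chi_i(p)$. Let $\mathscr S_i$ be the $\chi_i$-eigenspace in the Schwartz functions on $\Af^2$, twisted by $\|\det\|^{-t_i}$. If $t_i=0$, the factor away from $p$ is required to vanish at the origin.
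\end{itemize}
Cases (A), (B), (C) of \cite{LZa} are those in which both $\Sigma_i$, only $\Sigma_1$, and neither is Eisenstein. For either type, a vector $\phi_i\in\mathscr S_i$ defines a morphism
\[ x_i:V_p(\Sigma_i)[-1]\longrightarrow R\Gamma_{\et}(Y_{\GL_2,\overline\QQ},\Sym^{t_i}) \]
in the derived category of Galois representations. It is the Eisenstein class in one case, and comes from an embedding into $H^1_c$ in the other. Its de Rham realisation sends the standard basis $\nu_i$ of $\Fil^{t_i+1}\DdR(V_p(\Sigma_i))$ to the holomorphic modular form of weight $t_i+2$ attached to $\phi_i$.

\begin{assumption}\label{ass}
As in \cite{LZa}, we have $\chi_\Pi\chi_1\chi_2=1$; and in case (B) with $t_1=0$, none of $\alpha\fa_2,\dots,\delta\fb_2$ equals $p^{r_1+2}$.
\end{assumption}

\subsection{Regulators}

Let $Y_G$ be the Siegel threefold of a small level $K$. Let $\sD\subset H^*_{\et}(Y_{G,\overline\QQ},\cV)$ be the generalised eigenspace, dual to $\Pi$, of the spherical Hecke algebra away from $p$ and the level. It lies in degree $3$, it is unchanged on passing to compact supports, and up to semisimplification it is a multiple of $V_p(\Pi)^*(-r_1-r_2-3)$; see \cite{Wei} and \cite[\S10]{LSZ}. Let $T$ be an element of this Hecke algebra acting as the projector onto $\sD$. Write $\sD_{\dR}=\DdR(\sD)$, and $\sD^{\low}$ for its part of Frobenius slope $\le r_2+1$. Weak admissibility gives
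\begin{equation}\label{eq:split}
\sD_{\dR}=\sD^{\low}\oplus\Fil^{r_1+2}\sD_{\dR}.
\end{equation}
By Poincar\'e duality on $Y_G$, a vector $w\in(\Pi'_{\mathrm f})^K$ gives a map $\sD\to V_p(\Pi)^*(-r_1-r_2-3)$. Pairing with $\nu$ yields a functional $\eta_w$ on $\sD_{\dR}$, which kills both $\sD^{\low}$ and $\Fil^{r_1+3}$.

Let $\tau=w\otimes\phi_1\otimes\phi_2$, with the $\phi_i$ fixed by $K_H=K\cap H(\Af)$. Put $\sM=(V_p(\Sigma_1)\otimes V_p(\Sigma_2))(-1-q)$. If $\iota_*$ is the Gysin map of $Y_H\to Y_G$, the morphism
\[ T\circ\iota_*\circ\br\circ(x_1\boxtimes x_2):\ \sM[-4]\longrightarrow R\Gamma_{\et}(Y_{G,\overline\QQ},\cV) \]
is zero on $H^4$. So $H^3$ of its cone is an extension of $\sM$ by $H^3_{\et}(Y_{G,\overline\QQ},\cV)$. Pushing out along $w$ and multiplying by $-\vol(K_H)$, we get
\[ z(\tau)\in H^1\big(\QQ,\ (V_p(\Pi)\otimes V_p(\Sigma_1)\otimes V_p(\Sigma_2))^*(-h)\big). \]
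This is the class of \cite{LZa}. There it is obtained by pushing forward to the product of $Y_G$ with one modular curve for each cuspidal $\Sigma_i$, and applying a Hochschild--Serre edge map. The projection formula and \cite[Lemma 9.5]{Jan} translate one description into the other. The minus sign, which is that of rotating a triangle, fixes our convention for the edge map.

\begin{definition}
We set $\Reg_\nu(\tau)=\langle\log z(\tau),\ \nu\otimes\nu_1\otimes\nu_2\rangle$.
\end{definition}

Assumption \ref{ass} ensures that $H^1_{\mathrm e}=H^1_{\mathrm g}$ at $p$, so that the logarithm is defined. By functoriality of pushforward, $\Reg_\nu$ is independent of $K$, and
\begin{equation}\label{eq:equiv}
\Reg_\nu(b\tau)=\|\det b\|^{2-h}\Reg_\nu(\tau)\qquad\text{for }b\in H(\Af).
\end{equation}

Let $Q$ be the characteristic polynomial of $\varphi$ on $\mathbf D_{\mathrm{cris}}(\sM)$. Its roots have weight at least $r_1+r_2+4$, so $Q(\varphi)$ is bijective on $\sD_{\dR}$. The logarithm of an extension is a filtered splitting minus the Frobenius-equivariant splitting (see \cite[\S3]{HKM}). Thus, if $\tilde\omega$ is any lift of $\nu_1\otimes\nu_2$ to $\Fil^{h+1}$ of the extension above, then
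\begin{equation}\label{eq:log}
\Reg_\nu(\tau)=-\vol(K_H)\,\eta_w(x),\qquad\text{where $x\in\sD_{\dR}$ satisfies }Q(\varphi)x=T\big(Q(\varphi)\tilde\omega\big).
\end{equation}

\subsection{Klingen-type data at $p$}\label{ss:data}

Let $w_1\in\Pi_p'$ be the normalised ordinary vector of level $\Kl(p)$, written $w'_{\Kl}$ in \cite{LZa}. The double cosets of $\diag(1,1,p,p)$ and $\diag(1,p,p,p^2)$ act on it by $\alpha+\beta$ and $\alpha\beta/p$.

On vectors fixed by $\stbt1{\Zp}01$ in a representation of $\GL_2(\Qp)$ we have the operators
\[ \sU=\sum_{b\bmod p}\stbt pb01,\qquad \sV=p^{-1}\stbt{1/p}001;\qquad\text{thus}\quad
\sU\sV=1,\quad \sV\sU=p^{-1}\sum_{b\bmod p}\stbt1{b/p}01 . \]
Let $\phi_i^{\fa}\in\mathscr S_{i,p}$ be the normalised Iwahori-invariant Whittaker function with $\sU=\fa_i$ in the cuspidal case. In the Eisenstein case let it be the function whose Fourier transform in the second variable is $\ch(\Zp\times\Zp^\times)$; this too is Iwahori-invariant with $\sU=\fa_i$. The vector
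\[ \phi_i^{\dep}=(1-\fa_i\sV)\phi_i^{\fa} \]
has level $\Gamma_0(p^2)$ and is killed by $\sU$. It is the depleted vector of \cite{LZa}: its Kirillov function is $\ch(\Zp^\times)$, respectively its partial Fourier transform is $\ch(\Zp^\times\times\Zp^\times)$.

\begin{notation}
Put $\tau_p^{\Kl}=\gamma_pw_1\otimes\phi_1^{\fa}\otimes\phi_2^{\fa}$. Fix data $\tau^p=w^p\otimes\phi_1^p\otimes\phi_2^p$ away from $p$, and a principal congruence subgroup $K^p\subset G(\Af^p)$, of level at least $3$, small enough for $\tau^p$. Put $c_0=\vol(K_H^pK_{H,\Delta}(p))$. Let $g_i$ be the modular form attached to $\phi_i^p\phi_i^{\dep}$.
\end{notation}

\section{Coherent cup products}

\subsection{The multiplicative locus}

Let $X/\Zp$ be the toroidal compactification of level $K^pG(\Zp)$ for Igusa's cone decomposition, with boundary $D$ and semi-abelian scheme $A$. (As usual, one refines the decomposition to define Hecke operators; this does not change the cohomology.) All differentials $\Omega^j$ have logarithmic poles along $D$, so $\Omega^1=\Sym^2\omega_A$.

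Let $X_n\to X$ be the \'etale scheme classifying subgroups $C\subset A$ locally isomorphic to $\mu_{p^n}$. Its special fibre is the multiplicative locus of level $\Kl(p^n)$. Its generic fibre lies between the open Shimura variety $Y_{\Kl}(p^n)$ and the compactification $X_{\Kl}(p^n)$.

The Shimura variety of $H$ closes up to a smooth divisor in $X$ transverse to $D$, since the diagonal quadratic forms make up a cone of Igusa's decomposition. On this divisor $A=E_1\times E_2$. Let $Z_n\subset X_n$ be the part of its preimage where $C$ injects into both $E_i$. Then $Z_n$ is the preimage of $Z_1$, and it extends the $\gamma_p$-twisted embedding of the Shimura variety of level $K_{H,\Delta}(p^n)$.

\begin{notation}
Write $\cZ_n\subset\cX_n$ for the dagger generic fibres of the weak completions of $Z_n\subset X_n$. Write $\fZ\subset\fX$ for the $p$-adic completions of $\varprojlim Z_n\subset\varprojlim X_n$.
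\end{notation}

Over $\fX$ we have a multiplicative $p$-divisible group $C$ of height $1$, and the group $B=C^\perp/C$ of height $2$. In terms of the logarithmic $F$-crystal $\cH=\cH^1_{\dR}(A)$, there is a quotient $\cH\to\omega_C$ on which Frobenius is divisible by $p$. If $\cH'$ is the kernel, then $\cH_B=\cH'/\cH'^{\perp}$ is an $F$-crystal, and an extension of $\omega_B^{-1}$ by $\omega_B=\ker(\omega_A\to\omega_C)$. Put
\[ \cM=\omega_C^{r_1}\otimes\Sym^{r_2}\cH_B,\qquad \cL=\omega_C^{r_1+3}\otimes\omega_B^{1-r_2}. \]
The maps $\cH\to\omega_C$ and $\wedge^2\cH\to\omega_C\otimes\cH_B$ induce a map of filtered $F$-isocrystals $\cV\to\cM[1/p]$. The maps $\cH_B\to\omega_B^{-1}$ and $\Omega^2\to\wedge^2(\Omega^1/\omega_B^2)=\omega_C^3\otimes\omega_B$ induce
\[ \ell:\cM\otimes\Omega^2\longrightarrow\cL . \]
We use the same letter for the resulting map on $\cV\otimes\Omega^2$.

The non-zero graded pieces of the Hodge filtration on $\cV\otimes\Omega^\bullet$ are, up to quasi-isomorphism, shifted automorphic bundles $\cN^j[-j]$ for $0\le j\le3$ \cite[VI.5]{FC}. They occur in filtration degrees $0$, $r_2+1$, $r_1+2$, $r_1+r_2+3$. The map $\ell$ kills $\Fil^{r_1+3}$. It is a map of complexes $\Gr^{r_1+2}\to\cL[-2]$, because the Kodaira--Spencer class of $B$ lies in $\omega_B^2$. So it induces a map $\cN^2\to\cL[1/p]$, which is the highest-weight projection used in \cite{Pil,LPSZ}.

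\subsection{Coherent classes from $\Pi$}

Let $U_{\Kl}$ be $p^{-r_2}$ times the double coset of $\diag(p^2,p,p,1)$. ``Ordinary'' will refer to this operator.

\begin{theorem}[{\cite[\S3]{LPSZ}, \cite[Theorem 14.7.1]{Pil}}]\label{thm:hida}\
\begin{enumerate}[(a)]
\item The ordinary summand of $H^1(\fX,\cL(-D))$ is finitely generated over $\Zp$. After inverting $p$, it is identified by $\ell$ with the ordinary part of $H^1(X_{\Kl}(p),\cN^2(-D))$.
\item The groups $H^i(\cX_1,\cN^j(-D))$ have slope decompositions, and vanish for $i\ge2$. For $j=2,3$, restriction from $X_{\Kl}(p)$ is an isomorphism on the parts of slope $<r_1$, and in particular on ordinary parts.
\end{enumerate}
\end{theorem}

Since $U_{\Kl}$ maps level $p^2$ to level $p$, the assertions about ordinary parts hold at level $p^2$ too.

Let $\eta_1=\eta_{w^pw_1}$, at level $K^p\Kl(p)$. As it kills $\Fil^{r_1+3}$, it induces a functional on
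\[ \Gr^{r_1+2}H^3_{\dR,c}(Y_{\Kl}(p),\cV)=H^1(X_{\Kl}(p),\cN^2(-D)), \]
which is an eigenvector for $U_{\Kl}$ with unit eigenvalue. By (a), this extends uniquely to an ordinary functional
\[ \eta_\infty:H^1(\fX,\cL(-D))\longrightarrow L . \]
The functional $\eta_\infty$ has bounded image, and the same Hecke eigenvalues as $\eta_1$.

\subsection{Pushforward of $p$-adic modular forms}\label{ss:push}

Over $\fZ$, a trivialisation $C\cong\mu_{p^\infty}$ trivialises the formal groups of both $E_i$. On the resulting Igusa cover, let $e_i\in\omega_{E_i}$ be the canonical differentials. Let $\xi_i$ be the $1$-form dual to Serre's operator $\theta$ on the $i$-th factor. Define $e_4,e_3$ by
\[ \nabla e_1=e_4\,\xi_1,\qquad\nabla e_2=e_3\,\xi_2 . \]
Then $e_3,e_4$ are horizontal and span the unit-root subspace, and $e_1,\dots,e_4$ is a symplectic basis of $\cH$. Put $v_0=e_1^{r_1-r_2}\cdot(e_1\wedge e_3)^{r_2}\in\cV$, and let $\varpi$ be a local equation of $\fZ$.

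The section $\ell(v_0\otimes\dlog\varpi\wedge\xi_2)$ is a basis of $\cL(\fZ)|_{\fZ}$ over the Igusa cover. Multiplying it by a cuspidal $p$-adic modular form $\cG$ for $H$ of total weight $r_1-r_2+2$ gives a section of $\cL(\fZ-D)|_{\fZ}$. The image of this section under the connecting map is the pushforward $\iota_*\cG\in H^1(\fX,\cL(-D))\otimes L$ of \cite[\S4]{LPSZ}. We give the connecting map the sign for which it is induced by the de Rham Gysin map.

\begin{definition}
We set $\Per_\nu(\tau^p)=c_0\cdot\eta_\infty\big(\iota_*(\theta^{-1-s}g_1\boxtimes g_2)\big)$.
\end{definition}

\begin{remark}
The volume $c_0$, the scaling of $v_0$ and the signs of edge and Gysin maps are left implicit in \cite{LZa}. We have fixed them so that the constant below can be checked. They do not otherwise affect the argument.
\end{remark}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
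In each of the cases (A), (B), (C), and for every $\tau^p$,
\[ \Reg_\nu(\tau^p\tau_p^{\Kl})=
\frac{(-2)^q(-1)^{r_2-q+1}(r_2-q)!}
{\left(1-\frac{p^h}{\alpha\fb_1\fb_2}\right)\left(1-\frac{p^h}{\beta\fb_1\fb_2}\right)}\ \Per_\nu(\tau^p). \]
\end{theorem}

\begin{note}
The denominator is non-zero. By complex absolute values, it could vanish only in case (B) with $t_1=0$. Then $\delta\fa_2$ or $\gamma\fa_2$ would equal $p^{r_1+2}$, which Assumption \ref{ass} excludes.
\end{note}

\section{Depleting the test data}\label{sec:local}

\subsection{The ordinary vector at deeper level}

Let $\widehat\Pi$ be the full linear dual of the contragredient of $\Pi_p'$; its smooth vectors form $\Pi_p'$. For a compact subgroup $J$, let $\av_J$ denote averaging over $J$.

We use Casselman's canonical lifting \cite[\S4.1]{Cas} in its dual form. The map $\av_{\Kl(p^n)}$ identifies the $N(\Qp)M(\Zp)$-invariants of $\widehat\Pi$ with the part of $(\Pi_p')^{\Kl(p^n)}$ on which the double coset of $\diag(1,p,p,p^2)$ is invertible. If $m\in M(\Qp)$ contracts the opposite unipotent radical with index $d$, then the $\Kl(p^n)$-double coset of $m$ corresponds to $d$ times its $M(\Zp)$-double coset.

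Let $v\in\widehat\Pi$ correspond to $w_1$. The indices for the two operators of \S\ref{ss:data} are $p^2$ and $p^4$, so
\[ \Big(\diag(1,1,p,p)+\sum_{b\bmod p}n_b\diag(1,p,1,p)\Big)v=\frac{\alpha+\beta}{p^2}\,v,\qquad
\diag(1,p,p,p^2)\,v=\frac{\alpha\beta}{p^5}\,v, \]
where $n_b=\stbt1b01$ in the middle block of $M$. Put $\mathbf t=\diag(p,p,1,1)$, and let $c=p^{r_1+r_2}\chi_\Pi(p)$ be the scalar by which the central element $p$ acts. The two relations give
\begin{equation}\label{eq:hecke}
c\,\mathbf t^{-1}v+\frac{\alpha\beta}{p^5c}\sum_{b\bmod p}n_b\mathbf t\,v=\frac{\alpha+\beta}{p^2}\,v .
\end{equation}

\begin{definition}
Put $w_2=\av_{\Kl(p^2)}v$ and $\tau_p^{\dep}=\gamma_pw_2\otimes\phi_1^{\dep}\otimes\phi_2^{\dep}$.
\end{definition}

\subsection{The Euler factor}

\begin{proposition}\label{prop:local}
We have
\[ \Reg_\nu(\tau^p\tau_p^{\dep})=\left(1-\tfrac{p^h}{\alpha\fb_1\fb_2}\right)\left(1-\tfrac{p^h}{\beta\fb_1\fb_2}\right)\Reg_\nu(\tau^p\tau_p^{\Kl}). \]
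\end{proposition}

\begin{proof}
For $v'$ in the span of $P(\Qp)v$, and $\phi\in\mathscr S_{1,p}\otimes\mathscr S_{2,p}$, put
\[ \Lambda(v',\phi)=\Reg_\nu\big(\tau^p\cdot(\av_J\gamma_pv'\otimes\phi)\big), \]
where $J\subset H(\Qp)$ is an open compact subgroup fixing $\phi$. The vector $\av_J\gamma_pv'$ is smooth, since $v'$ is fixed by an open subgroup of $P(\Qp)$ and $H\times P\to H\gamma_pP\subset G$ is a submersion. By \eqref{eq:equiv}, $\Lambda$ is independent of $J$, and
\[ \Lambda(\gamma_p^{-1}b\gamma_p\,v',\,b\phi)=|\det b|^{2-h}\Lambda(v',\phi)\qquad\text{for }b\in H\cap\gamma_pP\gamma_p^{-1}. \]
Write $\Lambda(\phi)=\Lambda(v,\phi)$. By \eqref{eq:orbit}, the two regulators in the statement are $\Lambda(\phi_1^{\dep}\otimes\phi_2^{\dep})$ and $\Lambda(\phi_1^{\fa}\otimes\phi_2^{\fa})$.

The group $H\cap\gamma_pP\gamma_p^{-1}$ contains $\mathbf t$, which commutes with $\gamma_p$. It also contains $u(b_1,b_2)=\big(\stbt1{b_1}01,\stbt1{b_2}01\big)$, and $\gamma_p^{-1}u(b_1,b_2)\gamma_p\in n_{b_1+b_2}N$. Hence
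\begin{equation}\label{eq:unip}
\Lambda(u(b_1,b_2)\phi)=\Lambda(\phi)\qquad\text{whenever }b_1+b_2\in\Zp .
\end{equation}
Now take $\phi=\phi_1^{\fa}\otimes\phi_2^{\fa}$ and $\phi'=\fa_1\sV\phi_1^{\fa}\otimes\fa_2\sV\phi_2^{\fa}$. Then
\[ \Lambda(\mathbf t^{-1}v,\phi)=p^{2-h}\Lambda(\mathbf t\phi)=p^{-h}\fa_1\fa_2\Lambda(\phi),\qquad
\Lambda(n_b\mathbf tv,\phi)=p^{h-2}\Lambda(\mathbf t^{-1}\phi)=\frac{p^h}{\fa_1\fa_2}\Lambda(\phi'). \]
Put $\kappa=p^{2-h}c\,\fa_1\fa_2$. As $c\,\fa_1\fb_1\fa_2\fb_2=p^{2h-2}$, we have $\kappa=p^h/(\fb_1\fb_2)$. Applying $p^2\Lambda(-,\phi)$ to \eqref{eq:hecke} gives $\kappa\Lambda(\phi)+\alpha\beta\kappa^{-1}\Lambda(\phi')=(\alpha+\beta)\Lambda(\phi)$, that is,
\[ \Lambda(\phi-\phi')=(1-\kappa/\alpha)(1-\kappa/\beta)\,\Lambda(\phi). \]
Finally,
\[ \phi-\phi'=\phi_1^{\dep}\otimes\phi_2^{\dep}+\phi_1^{\dep}\otimes\fa_2\sV\phi_2^{\fa}+\fa_1\sV\phi_1^{\fa}\otimes\phi_2^{\dep}. \]
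The matrices $\stbt1b01$ with $b\in p^{-1}\Zp$ fix $\sV\phi_i^{\fa}$, and their average $\sV\sU$ kills $\phi_i^{\dep}$. So averaging over the elements $u(b,-b)$ kills the last two terms, and by \eqref{eq:unip} so does $\Lambda$.
\end{proof}

\section{De Rham cohomology of the multiplicative locus}\label{sec:dR}

From now on the level is $K^p\Kl(p^2)$. Write $Y=Y_{\Kl}(p^2)$, $X'=X_{2,\Qp}$, $Z'=Z_{2,\Qp}$, $\cX=\cX_2$ and $\cZ=\cZ_2$. If $S$ is one of the last four spaces, put
\[ \DR=\cV(-D)\otimes\Omega_S^\bullet,\qquad R\Gamma(S)=R\Gamma(S,\DR). \]
For $S=X'$ or $Z'$, this is the de Rham realisation of $R\Gamma_{\et}(S_{\overline\QQ_p},j_!\cV)$, where $j$ is the inclusion of the complement of $D$.

The cones of $R\Gamma_c(Y,\cV)\to R\Gamma(X')\to R\Gamma(Y,\cV)$ are built from the cohomology of faces of the Borel--Serre boundary. The eigensystem of $\sD$ does not occur there, since $\Pi$ is not CAP. So we may choose $T$ to act on all three cohomologies as the projector onto $\sD_{\dR}$.

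Put $\eta_2=p^{-3}\eta_{w^pw_2}$. Since $\av_{\Kl(p)}w_2=w_1$, it restricts to $\eta_1$ on classes of level $p$, and it has the same $U_{\Kl}$-eigenvalue. As $U_{\Kl}$ lowers the level, it follows that
\begin{equation}\label{eq:eta2}
\eta_2\ \text{ induces }\ \eta_\infty\circ\ell\ \text{ on }\ H^1(X_{\Kl}(p^2),\cN^2(-D)).
\end{equation}

\subsection{Frobenius}

\begin{theorem}[{\cite{Bei}, \cite[\S4]{CN}, \cite[Theorem 5.2]{Sha}; see also \cite{BGV}}]\label{thm:HK}
After extension of scalars to $\mathbf C_p$, the de Rham complex of a smooth dagger variety over $\Qp$ carries a linear endomorphism $\varphi$, functorially in the derived $\infty$-category, with the following properties.
\begin{enumerate}[(a)]
\item For algebraic varieties, and finite diagrams of them, $\varphi$ corresponds under the de Rham comparison isomorphism to the linearised Frobenius on $\mathbf D_{\mathrm{pst}}$ of \'etale cohomology.
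\item For the generic fibre of a smooth weak formal scheme over $\Zp$, it is the Frobenius of the rigid cohomology of the special fibre.
\end{enumerate}
\end{theorem}

Here $\varphi$ is the Hyodo--Kato Frobenius, made linear by composing with a fixed element of the Weil group. We suppress the extension of scalars.

The theorem applies to our complexes $R\Gamma(S)$ by Lieberman's trick: up to shift, they are summands of the cohomology of compactified Kuga--Sato varieties over $S$, relative to the boundary \cite{Lan12}. A Gysin map is the natural map out of the fibre of restriction to the complement of a divisor, and a Hecke operator becomes a sum of pullbacks on a Galois cover. So these maps of complexes are $\varphi$-equivariant, compatibly with restriction from $X'$ to $\cX$. By (b), $H^3(\cX)$ is finite-dimensional, and its map to the crystalline cohomology of $\fX$ commutes with Frobenius.

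\subsection{Cohomological dimension}

\begin{lemma}\label{lem:cd}
Let $\cF$ be a successive extension of line bundles $\omega_C^a\otimes\omega_B^b$ on $\fX$. Then $\cF(-D)$ and $\cF(-D)/p$ have no cohomology in degrees $\ge2$.
\end{lemma}

\begin{proof}
By d\'evissage and passage to the limit, it suffices to treat the bundles $\omega_C^a\otimes(\det\omega_A)^b$ on the special fibre of $X_n$. We work in characteristic $p$. Let $I_0\subset X$ be the locus of $p$-rank $\ge1$, and $I_n\to I_0$ the scheme of embeddings $\mu_{p^n}\hookrightarrow A$. We claim that $H^i(I_n,\cE(-D))=0$ for $i\ge2$ and every automorphic bundle $\cE$ built from $\omega_A$.

For $n=0$ this is known: the higher direct images of $\cE(-D)$ on the minimal compactification vanish \cite[Theorem 8.6]{Lan17}, and the image of $I_0$ there is covered by two affines, given by the two Hasse invariants \cite{Pil}.

The group $\Hom(\mu_p,A)$ is the kernel of the \'etale endomorphism $x\mapsto x^{[p]}-x$ of the vector group $\Lie A$. A torsor under it is therefore the zero locus of a regular section of $\Lie A$ on a $\Lie A$-torsor. The Koszul complex gives a finite left resolution of its structure sheaf, whose terms have exhaustive filtrations with graded pieces $\Sym^k\omega_A\otimes\wedge^l\omega_A$. So the vanishing passes from a base to any such torsor over it. Now $I_1$ is open and closed in the trivial torsor over $I_0$, and $I_{n+1}\to I_n$ is such a torsor for $n\ge1$. The claim follows.

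The cover $I_n\to X_n$ is finite \'etale with group $(\ZZ/p^n)^\times$, and it trivialises $\omega_C$. The trace $\cO_{I_n}\to\cO_{X_n}$ is surjective, and its kernel is a successive extension of powers of $\omega_C$. The lemma now follows from the claim by descending induction on $i$.
\end{proof}

\subsection{Extending $\eta_\infty$ to de Rham cohomology}

Let $\mathcal K=\cM(-D)\otimes\Omega^\bullet$, a complex on $\fX$. Since $\ell$ kills $\Fil^{r_1+3}$, it has the quotient
\[ \overline{\mathcal K}=\big[\,\mathcal K^0/\Fil^{r_1+3}\longrightarrow\mathcal K^1/\Fil^{r_1+3}\xrightarrow{\ \ell\nabla\ }\cL(-D)\,\big]. \]
By Lemma \ref{lem:cd},
\[ H^3(\fX,\overline{\mathcal K})=H^1(\fX,\cL(-D))\,\big/\,\ell\nabla H^1(\fX,\mathcal K^1). \]

\begin{lemma}
The functional $\eta_\infty$ kills $\ell\nabla H^1(\fX,\mathcal K^1)$.
\end{lemma}

\begin{proof}
Recall the construction $U_{\Kl}=p^{-r_2}\operatorname{tr}_{p_1}\circ\,\psi^*\circ p_2^*$ from \cite[\S10]{Pil}. The isogeny $\psi:p_1^*A\to p_2^*A$ multiplies the polarisation by $p^2$, is an isomorphism on $C$, and is $p$ times an isomorphism on $B$; and $\operatorname{tr}_{p_1}$ is divisible by $p^3$. So $p^{-r_2}\psi^*$ is integral on $\cM$. On $\Omega^1=\Sym^2\omega_A$, pullback of forms is $p^{-2}\Sym^2\psi^*$. Hence $U_{\Kl}$ is divisible by $p$ on $H^1(\fX,\mathcal K^1)$. But $\eta_\infty\circ\ell\nabla$ is bounded and has unit $U_{\Kl}$-eigenvalue, so it is zero.
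\end{proof}

\begin{definition}
Let $\hat\eta$ be the composite
\[ H^3(\cX,\DR/\Fil^{r_1+3})\longrightarrow H^3(\fX,\overline{\mathcal K})\otimes L\xrightarrow{\ \eta_\infty\ }L . \]
We also regard it as a functional on $H^3(\cX)$ and on $H^3(\fX,\mathcal K)$.
\end{definition}

By construction, $\hat\eta$ is ordinary, satisfies $\hat\eta\circ T=\hat\eta$, and is bounded on $H^3(\fX,\mathcal K)$.

\subsection{Slopes}

\begin{proposition}\label{prop:slope}
We have $\varphi\,H^3(\fX,\mathcal K)\subset p^{r_1+2}H^3(\fX,\mathcal K)$.
\end{proposition}

\begin{proof}
Modulo each power of $p$, $\fX$ is a limit of log smooth schemes along affine \'etale maps, so the usual crystalline formalism applies. Let $\mathcal K'$ be the de Rham complex of the Frobenius pullback of the crystal $\cM(-D)$. Then $\varphi$ is the pullback map $F:\mathcal K\to\mathcal K'$, followed by the map $\mathcal K'\to\mathcal K$ induced by the Frobenius of the coefficients. The second map is divisible by $p^{r_1}$, because of the factor $\omega_C^{r_1}$. It remains to show that $F H^3(\mathcal K)\subset p^2H^3(\mathcal K')$.

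In the derived category, $F$ factors through the subcomplex $\mathcal K''\subset\mathcal K'$ given by
\[ \mathcal K''^{\,b}=\{x\in p^b\mathcal K'^{\,b}:\ \nabla x\in p^{b+1}\mathcal K'^{\,b+1}\}. \]
This is the easy half of \cite[Theorem 8.20]{BO}. Indeed, compute $F$ on the divided-power envelopes of a covering with local Frobenius lifts. There it is divisible by $p^b$ on $b$-forms, and the operation $\mathcal K'\mapsto\mathcal K''$ preserves quasi-isomorphisms between $p$-torsion-free complexes of sheaves.

The quotient $\mathcal K''/(\mathcal K''\cap p^2\mathcal K')$ is an extension of $\tau_{\le0}(\mathcal K'/p)$ by $\tau_{\le1}(\mathcal K'/p)$. By the Cartier isomorphism, the cohomology sheaves of $\mathcal K'/p$ are the sheaves $\mathcal K^b/p$. So Lemma \ref{lem:cd} shows that this quotient has no $H^3$. Hence every class in $H^3(\mathcal K'')$ comes from $\mathcal K''\cap p^2\mathcal K'$, and maps into $p^2H^3(\mathcal K')$.
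\end{proof}

\begin{proposition}\label{prop:compare}\
\begin{enumerate}[(a)]
\item For $x\in\sD_{\dR}$, we have $\hat\eta(x|_{\cX})=\eta_2(x)$.
\item If $y\in H^3(\cX)$ and $Q(\varphi)y=0$, then $\hat\eta(y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We check this on the two summands of \eqref{eq:split}. By Proposition \ref{prop:slope}, the functionals $x\mapsto\hat\eta\big((p^{-r_1-2}\varphi)^nx|_{\cX}\big)$ on $\sD_{\dR}$ are bounded independently of $n$. On $\sD^{\low}$, the operator $p^{r_1+2}\varphi^{-1}$ is topologically nilpotent, as $r_2+1<r_1+2$. So $\hat\eta$ vanishes on $\sD^{\low}$, as does $\eta_2$.

Now let $x$ come from $H^3(X_{\Kl}(p^2),\Fil^{r_1+2}\DR)$, with image $\bar x$ in $H^1(\cN^2(-D))$. The last differential of $\Fil^{r_1+2}\overline{\mathcal K}$ is zero. So $H^3$ of this complex is $H^1(\fX,\cL(-D))$, by Lemma \ref{lem:cd}, and $x$ maps to $\ell(\bar x)$ in it. Thus $\hat\eta(x|_{\cX})=\eta_\infty(\ell\bar x)$, which is $\eta_2(x)$ by \eqref{eq:eta2}.

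(b) Consider the maps
\[ H^3(X_{\Kl}(p^2),\Fil^{r_1+2}\DR)\longrightarrow H^3(\cX,\Fil^{r_1+2}\DR)\longrightarrow H^3(\cX), \]
and apply Theorem \ref{thm:hida}(b) to their ordinary parts. The first is bijective, by classicity for $\cN^2$ and $\cN^3$. The second is surjective, by the vanishing of $H^2(\cN^1(-D))$ and $H^3(\cN^0(-D))$. So, if $e$ is the ordinary projector, $Tey$ lies in the image of $\sD_{\dR}$, on which $Q(\varphi)$ is bijective. Since $Q(\varphi)Tey=0$, we get $Tey=0$. Hence $\hat\eta(y)=\hat\eta(Tey)=0$.
\end{proof}

\section{Evaluation of the regulator}\label{sec:eval}

\subsection{Depleted classes on modular curves}

Let $X'_{\GL_2}$ and $\cX_{\GL_2}$ be the analogues of $X'$ and $\cX$ for $\GL_2$. Thus $\cX_{\GL_2}$ is the multiplicative locus at level $\Gamma_0(p^2)$, and $X'_{\GL_2}$ is the open modular curve together with the cusps lying in that locus. From here on, $x_i$ is the morphism attached to $\phi_i^p\phi_i^{\dep}$, restricted to the Galois group of $\Qp$.

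\begin{lemma}\label{lem:dep}\
\begin{enumerate}[(a)]
\item The morphism $x_i$ lifts to $R\Gamma_{\et}(X'_{\GL_2,\overline\QQ_p},j_!\Sym^{t_i})$. The de Rham realisation of the lift sends $\nu_i$ to the class of $g_i$.
\item We have $g_i=\nabla\epsilon_i$ for a section $\epsilon_i$ of $\Sym^{t_i}(-D)$ on $\cX_{\GL_2}$. Over the Igusa tower,
\begin{equation}\label{eq:prim}
\epsilon_1=\sum_{k=0}^{t_1}(-1)^k\frac{t_1!}{(t_1-k)!}\;\theta^{-1-k}g_1\cdot e_1^{t_1-k}e_4^k .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial$ be the sum of the stalks of $Rj_*\Sym^{t_i}$ at the multiplicative cusps. The obstructions to the lift and to the primitive lie in the finite-dimensional spaces
\[ \Hom(V_p(\Sigma_i)[-1],\partial)\qquad\text{and}\qquad H^1(\cX_{\GL_2},\Sym^{t_i}(-D)\otimes\Omega^\bullet). \]
Both $\partial$ and $\cX_{\GL_2}$ are the same at every level $\Gamma_0(p^n)$ with $n\ge1$, so $\sU$ and $\sV$ act on these spaces. As $\sU\sV=1$, the operator $\sU$ is surjective on them, hence injective. It kills both obstructions, so they vanish.

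The image of $\nu_i$ under the lift lies in $\Fil^{t_i+1}$, the space of modular forms vanishing at the multiplicative cusps. It maps to $g_i$ on the open curve, so it equals $g_i$. Finally, write $\epsilon_1=\sum F_ke_1^{t_1-k}e_4^k$. The equation $\nabla\epsilon_1=g_1e_1^{t_1}\xi_1$ says that $\theta F_0=g_1$ and $\theta F_k=-(t_1-k+1)F_{k-1}$. Since $\theta$ is injective on cuspidal $p$-adic forms, this gives \eqref{eq:prim}.
\end{proof}

Put $\omega=\br(g_1\boxtimes g_2)$, a $2$-form on $Z'$, and $\epsilon=\br(\epsilon_1\boxtimes g_2)$, a $1$-form on $\cZ$. Then $\omega\in\Fil^h\DR$ and $\nabla\epsilon=\omega|_{\cZ}$. So $\epsilon$ is closed modulo $\Fil^h$, and defines a class
\[ \iota_*\epsilon\in H^3(\cX,\DR/\Fil^{h+1}). \]
We may apply $\hat\eta$ to it, since $h+1\ge r_1+3$.

\subsection{The logarithm}

\begin{proposition}\label{prop:tiny}
We have $\Reg_\nu(\tau^p\tau_p^{\dep})=-c_0\,\hat\eta(\iota_*\epsilon)$.
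\end{proposition}

\begin{proof}
Let $f=T\circ\iota_*:R\Gamma(Z')(-1)[-2]\to R\Gamma(X')$, and let $\cE'$ be $H^3$ of its cone. Define $\cE^\dagger$ in the same way from $\cZ$ and $\cX$. Restriction gives a commutative diagram, whose left square is $\varphi$-equivariant:
\[
\begin{tikzcd}
0\ar[r]&H^3(X')\ar[r]\ar[d]&\cE'\ar[r]\ar[d]&H^2(Z')(-1)\ar[r]\ar[d]&0\\
0\ar[r]&H^3(\cX)\ar[r]&\cE^\dagger\ar[r]&H^2(\cZ)(-1).&
\end{tikzcd}
\]
The top row is exact on the right because $T$ kills $H^4(X')$. Both rows are exact on the left because $Z'$ and $\cZ$ have no cohomology in degrees $<2$. To see this, pass to the finite \'etale cover trivialising $C$, which is a union of components of a product of two curves. Every component of these curves contains a cusp, and a horizontal section vanishing at a cusp is zero. So the curves have no $H^0$, and the K\"unneth formula applies.

By Lemma \ref{lem:dep}(a), the extension defining $z(\tau^p\tau_p^{\dep})$ is obtained from the \'etale version of the top row: one pulls back along a map from $\sM$ sending $\nu_1\otimes\nu_2$ to $[\omega]$, and restricts to $Y$.

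Represent $f$ by a map of filtered complexes, compatibly with restriction, and write the differential of the cone as $d(a,b)=(da+fb,-db)$. The cocycle $f\omega$ is exact and lies in $\Fil^{h+1}$. By degeneration of the Hodge spectral sequence (with logarithmic poles along the boundary of $X'$), we have $f\omega=-da$ for some $a\in\Fil^{h+1}$. So $\tilde\omega=[(a,\omega)]$ is a lift of $[\omega]$ to $\Fil^{h+1}\cE'$. By \eqref{eq:log}, \eqref{eq:orbit} and the definition of $\eta_2$,
\[ \Reg_\nu(\tau^p\tau_p^{\dep})=-c_0\,\eta_2(x),\qquad\text{where }x\in\sD_{\dR},\quad Q(\varphi)x=T\big(Q(\varphi)\tilde\omega\big). \]

Now restrict to $\cX$. Adding the coboundary $d(0,\epsilon)=(f\epsilon,-\omega)$, we see that $\tilde\omega$ restricts to the element
\[ y=[a+f\epsilon]\in H^3(\cX). \]
Hence $Q(\varphi)(x|_{\cX}-Ty)=0$. The two parts of Proposition \ref{prop:compare} give
\[ \eta_2(x)=\hat\eta(x|_{\cX})=\hat\eta(Ty)=\hat\eta(y). \]
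Modulo $\Fil^{h+1}$ we have $y=T\iota_*\epsilon$. Therefore $\hat\eta(y)=\hat\eta(\iota_*\epsilon)$.
\end{proof}

\subsection{The constant}

\begin{proposition}\label{prop:const}
We have $c_0\,\hat\eta(\iota_*\epsilon)=(-2)^q(-1)^s\,s!\,\Per_\nu(\tau^p)$.
\end{proposition}

\begin{proof}
The Gysin map is the connecting map of the residue sequence along the divisor. So the image of $\iota_*\epsilon$ in $H^3(\fX,\overline{\mathcal K})\otimes L$ is obtained by applying the connecting map of \S\ref{ss:push} to the section $\ell(\dlog\varpi\wedge\epsilon)$ of $\cL(\fZ-D)|_{\fZ}$. We compute this section on the Igusa cover.

In the basis $e_1,\dots,e_4$, the map $\cH\to\omega_C$ is $\lambda=e_1^*+e_2^*$. Thus $\omega_B$ is spanned by $e_1-e_2$, and $\cH'^{\perp}$ by $e_3+e_4$, and the map $\cH'\to\omega_B^{-1}$ is $\lambda'=e_3^*-e_4^*$. So the component of $\ell$ on $\cV$ is the extremal weight vector
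\[ \ell_V=\lambda^{r_1-r_2}\cdot(\lambda\wedge\lambda')^{r_2} \]
of $\cV^\vee$. Being extremal, it can be evaluated on Cartan products factor by factor. The values of $\lambda\wedge\lambda'$ on
\[ e_1\wedge e_3,\qquad e_1\wedge e_4-e_2\wedge e_3,\qquad(e_1+ue_4)\wedge e_2 \]
are $1$, $-2$ and $u$, for a variable $u$. Hence $\ell_V(v_0)=1$, and \eqref{eq:br} gives
\[ \ell_V\br\big((e_1+ue_4)^{t_1}\otimes e_2^{t_2}\big)=(-2)^qu^s . \]
So $\ell_V\br(e_1^{t_1-k}e_4^k\otimes e_2^{t_2})$ is $(-2)^q\binom{t_1}{s}^{-1}$ for $k=s$, and is zero otherwise. Only the term $k=s$ of \eqref{eq:prim} survives, and we obtain
\[ \ell(\dlog\varpi\wedge\epsilon)=(-2)^q(-1)^s\,s!\cdot(\theta^{-1-s}g_1\boxtimes g_2)\cdot\ell(v_0\otimes\dlog\varpi\wedge\xi_2). \]
The result follows from the definition of $\Per_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:tiny} and \ref{prop:const} give
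\[ \Reg_\nu(\tau^p\tau_p^{\dep})=(-2)^q(-1)^{s+1}\,s!\,\Per_\nu(\tau^p). \]
Since $s=r_2-q$, Proposition \ref{prop:local} turns this into the stated formula.
\end{proof}

\end{document}
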